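\documentclass[prl,twocolumn,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\De}{\Delta\epsilon}
\newcommand{\Ecut}{E_{\rm cut}}
\newcommand{\tsg}{\tilde\sigma}
\newcommand{\omt}{\tilde\omega}
\newcommand{\cC}{{\cal C}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cW}{{\cal W}}

\begin{document}
\title{Dielectric relaxation at extreme disorder follows the growth of the percolating cluster}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the three-dimensional random barrier model at extreme disorder we prove that the part of the dielectric strength that has relaxed at frequency $\exp(-E/k_BT)$ is the part residing on the infinite cluster of barriers below $E$. Every interval of barriers above threshold contributes a nonzero fraction, so no master curve covers the whole relaxation. Under one geometrical hypothesis the normalized dielectric function is exactly the percolation probability. We also determine the limiting share of the ac conductivity carried by isolated clusters for any fixed cut-off above threshold.
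\end{abstract}

\maketitle

The random barrier model (RBM) of ac conduction in disordered solids \cite{dca} has lately been applied to viscous liquids \cite{sds} and related to hopping between sites of random energy \cite{loh}. Percolation theory, which underlies the model's physics, has advanced as well: the transition on the cubic lattice is now known to be continuous \cite{cont}. The accepted description of the RBM's frequency dependence, however, rests on simulations and uncontrolled approximations. Below, exact low-temperature results are derived on both sides of the onset of ac conduction. They confirm one part of that description and correct another.

Disordered solids have a constant conductivity up to an onset frequency $\omega_m$ and an almost linear frequency dependence far above it. Data taken at different temperatures usually collapse when plotted as $\tsg=\sigma/\sigma(0)$ against $\omt=\omega\De/\sigma(0)$, where $\De$ is the dielectric strength \cite{sid,dca}. The RBM models this by independent particles jumping across the links $b$ of a cubic lattice at rates $\Gamma_b=e^{-\beta E_b}$. As in Ref.~\cite{sd}, we use rationalized units and take the barriers $E_b$ to be independent and uniform on $[0,1]$. Extreme disorder means $\beta\to\infty$.

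Links with $E_b\le E$ form ``$E$-clusters.'' Above the threshold $E_c\simeq0.2488$ there is an infinite one, $K_E$, of density $\theta(E)$, and $E_c$ is the dc activation energy \cite{ahl}. Older theories attribute ac conduction to finite clusters \cite{clus}. Schr{\o}der and Dyre \cite{sd} deleted all links above $\Ecut=E_c+k/\beta$ and found numerically that the remaining isolated clusters contribute only a small part $\sigma'_{\rm IC}$ of the real conductivity $\sigma'$. Guided by an effective medium argument for the percolating cluster, they proposed for all frequencies
\begin{equation}\label{sd}
\ln\tsg=\frac{i\omt}{\tsg}\left(1+2.66\,\frac{i\omt}{\tsg}\right)^{-1/3},
\end{equation}
which is still the standard expression \cite{sds}. According to Eq.~(\ref{sd}), dielectric relaxation is complete once $\omt\ll1$.

To state our results we use the equivalent network \cite{dca}. Link $b$ is a conductance $\Gamma_b$, and each site $r$ is tied through a unit capacitor to a generator whose voltage is the site's first coordinate $x$. With $(Lg)(r)=\sum_{r'}\Gamma_{rr'}[g(r)-g(r')]$, the potential at Laplace frequency $s$ solves $(s+L)\phi_s=sx$. For $s>0$ the field $f_s=\phi_s-x$ minimizes, among stationary fields, the right-hand side of
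\begin{equation}\label{var}
\sigma(s)=\sum_b\av{\Gamma_b(\nabla_b\phi_s)^2}+s\av{f_s^2}.
\end{equation}
Here $\nabla_b$ is the difference across $b$, and $\sum_b$ in front of an average runs over the three positive links at the origin. We write $\av{Y;A}=\av{Y1_A}$ and $\|Y\|_p=\av{|Y|^p}^{1/p}$. The spectral theorem \cite{kv} gives a positive measure $\mu$ with
\begin{equation}\label{spec}
\epsilon(s)\equiv\frac{\sigma(s)-\sigma(0)}{s}=\int\frac{\lambda\,d\mu(\lambda)}{\lambda+s}
\end{equation}
and $\av{f_s^2}=\int\lambda^2(\lambda+s)^{-2}d\mu$. Without a cut-off, $f=\lim_{s\to0}f_s$ exists and has zero mean and finite moments of all orders at each $\beta$ \cite{go}. Then $\phi=x+f$ is the dc potential, $\mu$ is the spectral measure of $f$, and $\De=\epsilon(0)=\av{f^2}$.

We put $\omega=e^{-\beta E}$ and $\sigma'(\omega)={\rm Re}\,\sigma(i\omega)$, and prove three results for $\beta\to\infty$.

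1) {\it Isolated clusters.} Let $\bar x$ be the mean of $x$ over the $E$-cluster of the origin, and $\chi(E)=\av{\bar x^2}$. With link $b$ removed, let $m_j$ and $\bar x_j$ be the masses and centers of the $E$-clusters of its two ends, and put $Y_b=m_1m_2(\bar x_1-\bar x_2)^2/(m_1+m_2)$. For $0<E<E_c$ and any $\Ecut\in[E_c,1]$,
\begin{equation}\label{ncl}
\epsilon(i\omega)\to\chi(E),\qquad
\frac{\beta\sigma'(\omega)}{\omega}\to\frac{\pi}{2}\frac{d\chi}{dE}.
\end{equation}
Let $I_b$ be the event that, without $b$, both ends lie in finite $\Ecut$-clusters. For fixed $\Ecut\in(E_c,1)$,
\begin{equation}\label{share}
\frac{\sigma'_{\rm IC}}{\sigma'}\to
\begin{cases}
\sum_b\av{Y_b;I_b}/\sum_b\av{Y_b}, & 0<E<E_c,\\
0, & E\ge E_c-o(1).
\end{cases}
\end{equation}
If instead $\Ecut=E_c+k/\beta$, the ratio tends to one for every fixed $E\in(0,E_c)$.

2) {\it The dielectric spectrum.} Without a cut-off, $\De\to\infty$ and $\De=e^{o(\beta)}$. For $E_c<E<E'<1$,
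\begin{gather}
\frac{\epsilon(i\omega)}{\De}-\Theta(E)\to0,\quad
\Theta(E)\equiv\frac{\av{f(0)^2;0\in K_E}}{\av{f^2}},\label{main}\\
\liminf_{\beta\to\infty}\,[\Theta(E')-\Theta(E)]>0.\label{window}
\end{gather}

3) {\it Closed form.} Let $B_R$ be the cube $|r|_\infty\le R$. Call a link a drain of $B_R$ if it has the lowest barrier among the links leaving some subset of $B_{R-1}$. The drains form the minimal spanning forest rooted at the surface, and we call its components basins. Suppose that basins are compact in the following sense:

(H) For every $\rho>0$ there is a $\kappa>0$ such that, for infinitely many $R$, with probability at least $1-\rho$ each basin of $B_{2R}$ that meets $B_R$ contains a cube of side $\kappa R$.

\noindent Then, without a cut-off and for all $0<E<1$,
\begin{equation}\label{theta}
\epsilon(i\omega)/\De\to\theta(E).
\end{equation}

Results 1 and 2 are unconditional. Equation~(\ref{ncl}) makes the traditional cluster picture \cite{clus} rigorous, while Eqs.~(\ref{share})--(\ref{theta}) appear to be new. Hypothesis (H) involves neither temperature nor dynamics. It is what scale invariance predicts below six dimensions \cite{jr}, and it agrees with the measured dimension $2.48<3$ of basin boundaries \cite{fehr}, but we have not proved it.

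Five known facts are used, with $c,C$ denoting positive constants independent of $\beta$. (i) For $E<E_c$ the mass $m$ of the origin's cluster has an exponential tail, and $\av{m^{2/3}}\to\infty$ as $E\uparrow E_c$ \cite{ab,gri}. (ii) For $E>E_c$ a half-space percolates, and the origin lies in a finite cluster of diameter at least $\ell$ with probability at most $Ce^{-c\ell}$, uniformly for $E$ bounded away from $E_c$ \cite{gri}. (iii) For $E>E_c$, except with probability $Ce^{-cR}$, any two sites of $K_E\cap B_R$ are joined in $K_E$ by at most $CR$ links \cite{ap}. (iv) For $E>E_c$, $K_E$ with unit conductances has a positive dc conductivity. Its heat kernel at a given site obeys $q_\tau(r,r)\le C\tau^{-3/2}$ for all $\tau\ge\tau_0$, except with probability $C\exp(-\tau_0^c)$ \cite{bar}. (v) $\theta(E_c)=0$ \cite{cont}. Fact (iv), together with trial potentials in Eq.~(\ref{var}) that are constant on subcritical clusters, gives the familiar $\sigma(0)=e^{-\beta E_c+o(\beta)}$ for fixed $\Ecut>E_c$.

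We begin with result 1. The dissipation $D(s)=\sigma-s\,d\sigma/ds$ is the first term of Eq.~(\ref{var}). By Eq.~(\ref{spec}) it equals $\sigma(0)+\int\lambda s^2(\lambda+s)^{-2}d\mu$, so $D(\omega)\le\sigma'(\omega)\le2D(\omega)$. The same holds for the isolated clusters alone. Remove a link $b$ at the origin. Let $\phi^\circ$ be the resulting potential, and let $V$ and $Z\le2/s$ be the voltage and impedance across the gap. Restoring $b$ gives $\nabla_b\phi_s=V/(1+\Gamma_bZ)$, and by the maximum principle
\begin{equation}\label{restore}
|\phi_s-\phi^\circ|\le\Gamma_bZ|\nabla_b\phi_s|\le|V|
\end{equation}
everywhere. Since $V$ and $Z$ do not depend on $E_b$, the average over $E_b$ can be done exactly:
\begin{equation}\label{russo}
\beta D(s)=\sum_b\left\langle\frac{V^2}{Z+1}-\frac{V^2}{Z+e^{\beta\Ecut}}\right\rangle.
\end{equation}
Restricting this average to $I_b$ gives $\beta D_{\rm IC}$.

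Let $s=te^{-\beta E}$ with $t>0$ fixed and $0<E<E+\eta<E_c$. Let $X(r)$ be the mean of $x$ over the $(E+\eta)$-cluster of $r$. Then $(s+L)(\phi_s-X)=s(x-X)-LX$, where $LX$ involves only rates below $e^{-\beta\eta}s/t$. Because $s(s+L)^{-1}$ contracts every norm $\|\cdot\|_p$, all moments of $f_s$ stay bounded as $\beta\to\infty$. So do those of $\phi^\circ-x$, by Eq.~(\ref{restore}) conditioned on $E_b>E+\eta$.

With $b$ removed, let $\cC$ be the union of the $(E+\eta)$-clusters of its ends. The potential $\phi^\circ$ minimizes $\cE=\sum\Gamma(\nabla\phi)^2+s\sum(\phi-x)^2$ under local changes, and $V^2/Z$ is the least increase of $\cE$ that makes the gap voltage vanish. Setting the potential to zero on $\cC$ therefore gives
\begin{equation}\label{loc}
\frac{V^2}{Z}+\cE_\cC(\phi^\circ)\le s\sum_\cC x^2+e^{-\beta(E+\eta)}\sum_{\partial\cC}(\phi^\circ)^2.
\end{equation}
Here $\cE_\cC$ collects the terms involving sites of $\cC$, and the last sum is over the outer ends of links leaving $\cC$. Hence $V^2/sZ$ and $\cE_\cC/s$ have bounded moments, and it suffices to find limits in probability.

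Except with a probability that vanishes with $\eta$, no barrier touching $\cC$ is within $\eta$ of $E$. Equation~(\ref{loc}) then forces $\phi^\circ$ to become constant on the $E$-cluster of either end. Summing the network equations over that cluster identifies the constant as $\bar x_j$. If the two clusters differ, $V^2\to(\bar x_1-\bar x_2)^2$, and the Dirichlet and Thomson principles give $sZ\to1/m_1+1/m_2$. If they coincide, replacing $\phi^\circ$ by $\bar x_1$ on $\cC$ costs at most $o(s)$, so $V^2/sZ\to0=Y_b$. Thus Eq.~(\ref{russo}) yields $\beta D/s\to\sum_b\av{Y_b}$. This equals $d\chi/dE$ by Russo's formula \cite{gri}, since $\chi$ is the clusters' moment of inertia per site and $Y_b$ is the moment gained by adding $b$. The same argument with no link removed gives $\av{f_s^2}\to\chi(E)$, and so $\epsilon(s)\to\chi(E)$.

As functions of $t$, the quantities $\beta D/s$ are analytic and locally uniformly bounded off the negative axis. By Vitali's theorem they converge there too. Integrating $d(\sigma/s)/d\ln s=-D/s$ along the arc from $\omega$ to $i\omega$ proves Eq.~(\ref{ncl}). Inserting $I_b$ gives the first line of Eq.~(\ref{share}). If $\Ecut\to E_c$, then $P(I_b)\to1$ by (v), and the ratio tends to one. Moreover, $3\chi$ is the mean squared radius of gyration, which is at least $c\av{m^{2/3}}-C$. Since $\av{f_s^2}$ decreases with $s$, fact (i) implies
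\begin{equation}\label{div}
\av{f_s^2}\to\infty\quad\text{whenever }s\le e^{-\beta E_c+o(\beta)}.
\end{equation}
In particular $\De\to\infty$.

For the second line of Eq.~(\ref{share}), apply the argument for Eq.~(\ref{loc}) to finite $\Ecut$-clusters. There is no boundary term, so $\beta D_{\rm IC}/s\le C$ by (ii). It remains to show that $\beta D/s\to\infty$. Fix $E_1\in(E_c,\Ecut)$. For $s\le e^{-\beta E_1}$ this follows from $D\ge\sigma(0)$. For larger $s$, let $v_1,\dots,v_6$ be the potentials of the origin's neighbors when all six of its links are removed. Restoring the links one by one and using Eq.~(\ref{restore}) gives $|f_s(0)|\le3^6\max|v_j|$. In Eq.~(\ref{russo}) keep only the event that the other five links at the origin are cut. It is independent of the $v_j$, and on it $|V|=|v_j|$ and $1\le sZ\le2$. Hence $\beta D/s\ge c\av{f_s^2}$, which diverges by Eq.~(\ref{div}). This proves result 1.

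From here on there is no cut-off. Result 2 requires three estimates. The first concerns either a hopping particle or an invasion, i.e., the process that repeatedly adds the lowest link leaving the visited set \cite{ns}. For $E>E_c$, let $\pi_R$ be the probability, at given barriers, of getting from the origin to the surface of $B_R$ without meeting $K_E$. Then
\begin{equation}\label{hit}
\av{\pi_R}\le Ce^{-c\sqrt R}.
\end{equation}
Indeed, the history up to the first arrival on the surface of a cube $B_{R'}$ involves only links in $B_{R'}$. By half-space percolation, the arrival site has conditional probability at least $c$ of starting a path of barriers below $E$ that runs outside $B_{R'}$ to a distance $\sqrt R$. There is room for $c\sqrt R$ such trials in disjoint shells. By (ii), a successful trial belongs to $K_E$, except on an event of probability $CR^3e^{-c\sqrt R}$.

The second estimate says that rare local configurations cannot dominate $\De$. Let $M_R=\max_{B_R}|f|$. For $R\ge1$ and any event $A$ determined by the links in $B_{2R}$,
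\begin{equation}\label{rare}
\av{M_R^2;A}\le C\,P(A)^{1/7}\left(\av{M_R^2}+R^2\right),
\end{equation}
with $C$ an absolute constant. The reason is that large values of $f$ occur on long connected sets, and no such set can contain many rare events.

To prove Eq.~(\ref{rare}), tile the lattice by copies of $B_R$, of side $a=2R+1$, and mark the tiles where the translate of $A$ occurs. The tiles fall into eight classes, within each of which marks are independent. Put $h=C_1P(A)^{1/7}$; we may assume $h\le1$. We count as for greedy lattice animals \cite{cox}. A connected set of $N$ tiles with more than $8hN$ marks has $j=\lceil hN\rceil$ marks of one class. If the set contains the central tile, these marks lie on a walk of at most $2N$ steps from it. Their positions can thus be chosen in at most $8^j\binom{2N+3j}{3j}\le(C/h^3)^j$ ways. For large $C_1$, the probability that such an ``overmarked'' set of size $N$ contains the central tile is therefore at most $2^{-hN}$.

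Now suppose $f(r)>t$. By the maximum principle an infinite path starts at $r$ along which $\phi\ge\phi(r)$. On this path $f>t/2$ out to distance $t/2$. The case $f(r)<-t$ is symmetric. So every tile with maximum above $t$ lies in a component of at least $t/2a$ tiles with maxima above $t/2$. Counting marks component by component in a large volume gives
\begin{equation*}
P(M_R>t,A)\le8h\,P(M_R>t/2)+P(A\cap O_t),
\end{equation*}
where $O_t$ is the event that the central tile lies in an overmarked set of size at least $t/2a$. The last term is at most $[CP(A)h^{-1}2^{-ht/2a}]^{1/2}$. Integration against $2t\,dt$ gives $32h\av{M_R^2}+Ca^2P(A)^{1/2}h^{-5/2}$, which proves Eq.~(\ref{rare}).

Since $\av{M_R^2}\le CR^3\De$ and $\De\to\infty$, Eq.~(\ref{rare}) has three consequences for large $\beta$. Let $d_E$ be the diameter of the origin's $E$-cluster, $E>E_c$. Summing over its values and using (ii) gives
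\begin{equation}\label{tail}
\av{f(0)^2;\ell\le d_E<\infty}\le Ce^{-c\ell}\De.
\end{equation}
Next, if $0\in K_{E+\eta}$ and $d_{E-\eta}<\ell$, some barrier in $B_\ell$ is within $\eta$ of $E$. For small $\eta$ this gives
\begin{equation}\label{equi}
\Theta(E+\eta)-\Theta(E-\eta)\le Ce^{-c\ell}+C_\ell\,\eta^{1/7}.
\end{equation}
Finally, let $\delta_R$ be the largest variation of $f$ within a basin of $B_R$. For fixed $R$,
\begin{equation}\label{flat}
\av{\delta_R^2}=o(\De).
\end{equation}
To see this, note that no net current leaves the set defining a drain. If all barriers in $B_R$ differ by at least $\eta$, this implies $\delta_R\le C_R(1+e^{-\beta\eta}M_R)$. The opposite case has probability at most $C_R\eta$ and is negligible by Eq.~(\ref{rare}) as $\eta\to0$.

The third estimate limits the size and range of $f$. If $f^{(R)}$ is the average of $f(0)$ over the barriers outside $B_R$, then uniformly in $R\ge1$
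\begin{equation}\label{corr}
\|f\|_4\le e^{o(\beta)},\quad\|f(0)-f^{(R)}\|_2\le e^{o(\beta)}R^{-1/24}.
\end{equation}
We follow the strategy of Refs.~\cite{go,lno}. Bounds polynomial in the contrast $e^\beta$ \cite{akl} would not suffice here, so the contrast must be replaced by that of a narrow band of barriers. Fix $E_-<E_c<E_+$, and put $\Gamma_\pm=e^{-\beta E_\pm}$ and $K=K_{E_+}$. Let $\lesssim$ denote inequality up to a factor $C\beta^C$, where $C$ may depend on $E_\pm$. Define $W_b=\Gamma_b(\nabla_b\phi)^2$, $F=1+\|f\|_{2n+1}$, and $\cW=\max_b\|W_b\|_{n+3/4}$, with $n=36$.

We first bound $\cW$ by $F$. Let $X$ now be the mean of $x$ over $E_-$-clusters and put $\psi=\phi-X$. Then $\nabla_b\psi^{2n+1}=\Psi_b\nabla_b\psi$, where $\Psi_b$ is within constant factors of the sum of $\psi^{2n}$ over the ends of $b$. Averaging $\psi^{2n+1}L\phi=0$ and using the Schwarz and H\"older inequalities gives
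\begin{equation*}
\sum_b\av{W_b\Psi_b}\le\sum_b\av{\Gamma_b(\nabla_bX)^2\Psi_b}\le C\Gamma_-F^{2n}.
\end{equation*}
On each link either $|\nabla\phi|\le2|\nabla X|$ or $(\nabla\phi)^{2n}\le C\Psi$. Hence $\av{W_b^{n+1};E_b>E_-}\le C\Gamma_-^{n+1}F^{2n}$. The current through a link inside an $E_-$-cluster is at most the sum of the absolute currents through the links $b'$ leaving the cluster, so for such a link $W_b^{1/2}\le\sum W_{b'}^{1/2}$. H\"older's inequality and (i) now give
\begin{equation}\label{W}
\cW\le C\Gamma_-F^{2n/(n+1)}.
\end{equation}

The voltages obey
\begin{equation}\label{grad}
\|\nabla_b\phi\|_{2n+1}^2\lesssim\cW/\Gamma_+.
\end{equation}
Indeed, $\phi$ at either end of $b$ is the mean of $\phi$ at the point where a particle started there first meets $K$ or reaches distance $R=\lceil\beta^4\rceil$. Outside an event of probability $Ce^{-c\beta^2}$, the second alternative has probability below $e^{-\beta}$ by Eq.~(\ref{hit}), and (iii) applies. Then $|\nabla_b\phi|\le(\Gamma_+^{-1/2}+2e^{-\beta/2})\sum_{B_{CR}}W^{1/2}$. On the exceptional event we use $|\nabla_b\phi|\le e^{\beta/2}W_b^{1/2}$ and H\"older's inequality.

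We also need the potential $G$ of a unit current injected at the origin. It vanishes at infinity, satisfies $0\le G\le Ce^\beta$, and obeys
\begin{equation}\label{level}
\sum\Gamma\,[\nabla\min(G,t)]^2\le t
\end{equation}
by summation by parts. Let $t_R=\sup_{|r|_\infty\ge R}G(r)$ with $R\ge\beta^6$, and suppose $t_R>t\ge R^{-1/6}$. By the maximum principle, $G>t$ on a path from the origin to distance $R$. Center $N\ge c\sqrt R$ disjoint cubes of radius $\sqrt R$ on this path, avoiding the origin. By Eq.~(\ref{hit}), except with probability $C\exp(-R^c)$, a particle started anywhere in $B_R$ moves a distance $\sqrt R$ without meeting $K$ with probability below $\exp(-R^{1/5})$. Each cube then contains a site of $K$ where $G>t/2$.

By Eq.~(\ref{level}), the conductance from these $N$ sites to infinity is at most $2/t$. By Thomson's principle it is at least $\Gamma_+N^2/S$, where $S$ is the sum of $\int_0^\infty q_\tau(r,r')d\tau$ over all pairs of the sites. Split the integral at $\tau_0=R^{1/3}$ and use (iv) with $q_\tau(r,r')^2\le q_\tau(r,r)q_\tau(r',r')$. This gives $S\le NR^{1/3}+CN^2R^{-1/6}$. Thus $t_R\le CR^{-1/6}/\Gamma_+$, except with probability $C\exp(-R^c)$. If $R_1$ is a sufficiently high power of $\beta$, it follows for every $p$ that
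\begin{equation}\label{green}
\|t_R\|_p\le C_pR^{-1/6}/\Gamma_+\qquad(R\ge R_1).
\end{equation}

To combine these bounds we use the identity $|\partial f(0)/\partial E_b|=\beta\Gamma_b|\nabla_b\phi\,\nabla_bG|$ \cite{go} and the Poincar\'e inequality \cite{pis}
\begin{equation*}
\|Y-\av{Y}\|_{2n+1}^2\le C\Big\|\sum(\partial Y/\partial E_b)^2\Big\|_{n+1/2}.
\end{equation*}
Since $\Gamma_b|\nabla_bG|\le1$, Eq.~(\ref{grad}) shows that the links in $B_{R_1}$ contribute $\lesssim\cW/\Gamma_+$. By Eq.~(\ref{level}), those between $B_R$ and $B_{2R}$ contribute at most $\beta^2t_R\max W_b$ to the sum. The maximum over $CR^3$ links has $(n+3/4)$-norm at most $CR^{1/12}\cW$. By Eq.~(\ref{green}), the contribution of this shell therefore has norm $\lesssim R^{-1/12}\cW/\Gamma_+$. Summing over dyadic shells and using Eq.~(\ref{W}), we find
\begin{equation*}
F^2\lesssim\frac{\Gamma_-}{\Gamma_+}F^{2n/(n+1)},\quad\text{so}\quad F^2\lesssim e^{37\beta(E_+-E_-)}.
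\end{equation*}
As $E_+-E_-$ is arbitrarily small, the first part of Eq.~(\ref{corr}) follows, and with it $\De=e^{o(\beta)}$. The second part follows from the first for $R<R_1$, and otherwise by applying the Poincar\'e inequality only to the barriers outside $B_R$.

We can now derive Eq.~(\ref{main}). Let $s=e^{-\beta E}$ with $E_c<E-\eta<E+\eta<1$. The unrelaxed part of the dielectric strength is
\begin{equation}\label{u}
u\equiv\De-\epsilon(s)=\max_g\av{2fg-g^2-gLg/s}.
\end{equation}
As a trial field take the cluster mean of $f$ on $(E+\eta)$-clusters of diameter below $\ell$, and zero elsewhere. Then $\av{gLg}/s\le12e^{-\beta\eta}\av{g^2}$. A finite cluster is spanned by drains, so Eq.~(\ref{flat}) allows us to replace the cluster mean by $f$. Letting $\ell\to\infty$ with the help of Eq.~(\ref{tail}) gives
\begin{equation}\label{low}
u/\De\ge1-\Theta(E+\eta)-o(1).
\end{equation}

For the opposite bound take the maximizer $g=s(s+L)^{-1}f$. It obeys $\av{g^2}\le\av{fg}=u$ and $\av{gLg}\le s\De$. Put $K=K_{E-\eta}$ and $f_K=f1_K$. We claim that $\av{f_Kg}\to0$. Let a bar denote the spatial mean over $B_R$, with $R=\lceil e^{\beta\eta/8}\rceil$. By stationarity,
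\begin{multline*}
\av{f_Kg\,\overline{1_K}}-\av{\overline{f_K}\,g1_K}\\
=\frac1{|B_R|}\sum_{r\in B_R}\av{f_K(0)1_K(r)[g(0)-g(r)]}.
\end{multline*}
When the paths of (iii) exist and $0,r\in K$, we have $[g(0)-g(r)]^2\le CRe^{\beta(E-\eta)}\sum_{B_{CR}}\Gamma(\nabla g)^2$. The mean of this bound is at most $CR^4e^{-\beta\eta}\De$. By Eq.~(\ref{corr}), which also controls the event that (iii) fails, the right-hand side above is exponentially small in $\beta$.

On the left-hand side, approximate $f$ under the bar by $f^{(\sqrt R)}$, and $1_K$ by the indicator of a connection to distance $\sqrt R$. The errors are bounded by Eq.~(\ref{corr}) and (ii). The approximating fields have range of dependence $C\sqrt R$, and the one replacing $f_K$ has zero mean by the reflection $x\to-x$. Hence $\|\overline{f_K}\|_2$ and $\|\overline{1_K}-\theta(E-\eta)\|_4$ are at most $e^{o(\beta)}R^{-1/48}$. It follows that $\theta(E-\eta)\av{f_Kg}\to0$, as claimed.

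Consequently $u\le o(1)+\|f-f_K\|_2\sqrt u$, so that
\begin{equation}\label{up}
u/\De\le1-\Theta(E-\eta)+o(1).
\end{equation}
Equations (\ref{equi}), (\ref{low}), and (\ref{up}) prove Eq.~(\ref{main}) at real Laplace frequency. It holds at $s=i\omega$ as well, because Eq.~(\ref{spec}) gives $|\epsilon(i\omega)-\epsilon(\omega)|\le C[\epsilon(\omega e^{-\beta\eta})-\epsilon(\omega)]$ for large $\beta$.

To prove Eq.~(\ref{window}), run the invasion from the origin until it reaches the surface of $B_R$. Every link it adds is a drain. Except with probability $Ce^{-c\sqrt R}$ it enters $K_{E'}$ inside $B_{R/2}$, and all sites added later belong to $K_{E'}$. Consider its first arrival $z$ on the surface of $B_{R'}$, for every third $R'$ between $R/2$ and $R-2$, and let $y$ be an outward neighbor of $z$. With conditional probability $(E'-E)(1-E')^5$, the barrier between $z$ and $y$ lies in $(E,E')$ and the other five barriers at $y$ exceed $E'$. That link is then a drain.

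Thus, except with probability $Ce^{-c\sqrt R}$, the basin of the origin contains a site whose barriers all exceed $E$ and whose $E'$-cluster has diameter at least $\sqrt R$. This event is determined in $B_{2R}$. For large $R$ it carries at least half of $\av{f(0)^2}$, by Eq.~(\ref{rare}). Summing over the position of the site and using Eqs.~(\ref{flat}) and (\ref{tail}) gives
\begin{equation*}
|B_R|\left[\Theta(E')-\Theta(E)+Ce^{-c\sqrt R}\right]\ge\tfrac12-o(1).
\end{equation*}
Fixing $R$ large completes the proof of result 2.

Finally, assume (H). Choose $\rho$ so small that, by Eq.~(\ref{rare}), failure of the event in (H) contributes at most $\av{M_R^2}/2+CR^2$ to $\av{M_R^2}$. When the event occurs, $|f|\ge M_R-\delta_{2R}$ on a cube of side $\kappa R$ in $B_{2R}$. By Eq.~(\ref{flat}), $\limsup_\beta\av{M_R^2}/\De\le C_0$ with one constant $C_0$ for all the radii in (H). Let $A$ be an event involving finitely many links, and let $\bar A$ be the density of its translates in $B_R$. Stationarity gives $\av{f(0)^2;A}\le\av{M_R^2\bar A}$. Letting $R\to\infty$, the law of large numbers and Eq.~(\ref{rare}) yield
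\begin{equation}\label{dom}
\limsup_{\beta\to\infty}\av{f(0)^2;A}/\De\le C_0P(A).
\end{equation}

Hypothesis (H) also implies that two neighbors almost surely share a basin of $B_R$ for large $R$. Otherwise, by ergodicity, every cube of side $\kappa R$ in $B_{2R}$ would with probability tending to one contain neighbors that never share a basin. Equations (\ref{flat}) and (\ref{dom}) then give $\av{(\nabla_bf)^2}=o(\De)$. Hence any weak limit of the probability measures $f(0)^2dP/\De$ is translation invariant. By Eq.~(\ref{dom}) it is bounded by $C_0P$, so by ergodicity it equals $P$. Applying this to the event $d_E<\ell$ and using Eq.~(\ref{tail}) gives $\Theta(E)\to\theta(E)$ for $E>E_c$. For $E\le E_c$ we use $|\epsilon(i\omega)|\le\sqrt2\,\epsilon(\omega)$, the monotonicity of $\epsilon$, and (v). This proves result 3.

The physical picture is simple. A finite cluster stays at the potential of its own center until the period is long enough to charge it from the infinite cluster. It then takes the dc potential of its point of attachment and contributes to the polarization like the sites already there. As the frequency is lowered, the polarization thus grows with the infinite cluster, over a number of decades proportional to $\beta$.

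A master curve for $\epsilon/\De$ that runs from one to zero would instead give a step as a function of $E$, which Eq.~(\ref{window}) excludes. The discrepancy is present even at fixed $\omt$. There $\omega=e^{-\beta E_c+o(\beta)}$ by result 2, and ${\rm Re}\,\epsilon(i\omega)$ decreases with $\omega$. For the RBM without a cut-off we therefore have
\begin{equation*}
\limsup_{\beta\to\infty}\,{\rm Im}\,\tsg/\omt\le\limsup_{\beta\to\infty}\Theta(1/2)<1
\end{equation*}
for every $\omt>0$, whereas Eq.~(\ref{sd}) requires this ratio to approach one at small $\omt$. Under (H) the limit is zero. A cut-off removes the barriers responsible, which is presumably why the effect was not seen in Ref.~\cite{sd}.

In conclusion, the percolating cluster at any fixed cut-off above threshold does carry all ac conduction around the onset, as Schr{\o}der and Dyre proposed, but the dielectric strength is collected from all barriers above threshold. Our results do not determine the shape of $\sigma'$ at fixed $\omega/\omega_m$, or the share of isolated clusters when $k$ is fixed as well, and they do not contradict the fits reported for that regime. Extrapolating Eq.~(\ref{theta}) into it with $\theta\propto(E-E_c)^{0.42}$ \cite{wang} suggests that $\De\propto k^{0.42}$ for $1\ll k\ll\beta$, and that without a cut-off $\epsilon$ grows as $[\ln(\omega_m/\omega)]^{0.42}$ below the onset. These two statements are conjectures, which simulations with a variable cut-off could test.

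\end{document}
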